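\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pro}{\mathbb P}
\newcommand{\Hyper}{\mathbb H}
\newcommand{\Oo}{\mathcal O}
\newcommand{\W}{\mathcal W}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Zz}{\mathcal Z}
\newcommand{\X}{\mathcal X}
\newcommand{\A}{\hat{\mathbf A}}
\newcommand{\divisor}{\mathfrak D}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\title[Hurwitz spaces and quantum cohomology]{Hurwitz Frobenius manifolds\\
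and quantum cohomology of toric threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find an A-model for Dubrovin's Frobenius structures on Hurwitz spaces, in
every genus and for all orders of poles. They are Legendre transforms of the
quantum cohomology of three-dimensional toric orbifolds, restricted to the
classes with compact support. Equivariant quantum cohomology gives in the same
way spaces of abelian integrals with non-zero periods. We also prove that every
non-zero flat section over a space of abelian integrals is generically
primitive, which answers a question of R.~Fedorov.
\end{abstract}

\maketitle

\section{Introduction}
Mirror symmetry matches two sources of Frobenius manifolds: counts of rational
curves (A-models) and deformations of complex structures or of functions
(B-models). Among the oldest B-models are the Hurwitz spaces of pairs $(X,f)$,
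where $X$ is a curve of genus $g$ and $f$ is a meromorphic function with poles
of orders $n_1,\ldots,n_l$. Their Frobenius structures are due to
B.~Dubrovin~\cite{Dubrovin}. I.~Krichever's construction~\cite{Krichever}
allows $f$ to be an abelian integral with fixed periods.
R.~Fedorov~\cite{Fedorov} showed that these structures come from a canonical
pencil of connections, and that the remaining choice is that of a primitive
section.

It is natural to ask which curves these Frobenius manifolds count. For $g=0$
the answer is known when $f$ has one pole (spin curves) or two poles (orbifold
projective lines~\cite{MT}). Certain proper submanifolds of Hurwitz spaces of
higher genus are also mirror to orbifold lines~\cite{BvG}. To our knowledge, no
A-model was known for a general Hurwitz space. In this paper we give one for
all $g$ and $n_1,\ldots,n_l$.

\subsection{Toric degenerations}
Our A-model is the total space $Y$ of a toric degeneration of surfaces over the
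affine line. The classes with compact support span an ideal $I$ in the quantum
cohomology of $Y$, called the \emph{narrow cohomology} by
M.~Shoemaker~\cite{Shoemaker}. We prove that an open piece of a translate of
$I$ is an open piece of a Hurwitz space, and that the quantum connection on it
is Fedorov's pencil. The numbers $g$ and $n_i$ are read off from the fan of
$Y$. The ideal $I$ does not contain the class $1$, so it has no distinguished
flat vector. This is the A-model counterpart of the absence of a canonical
primitive section.

We use the toric mirror theorem of Coates, Corti, Iritani, and
Tseng~\cite{CCIT}, which describes the quantum cohomology of $Y$ by a function
of three variables. The idea of reducing such a function to a curve goes back
to~\cite{HV}, and the relation between toric degenerations and hypersurfaces is
central to~\cite{AAK}. For toric Calabi--Yau threefolds the reduction is carried
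out in~\cite{FLZ} over the small equivariant quantum cohomology. Frobenius
manifolds of abelian integrals of genus zero appear as mirrors in~\cite{BCR}.
In these two works $f$ has only logarithmic singularities and disappears in the
non-equivariant limit. Our threefolds are not Calabi--Yau, which is what
produces the poles of $f$. To reach all Hurwitz spaces we also allow $-K_Y$ not
to be nef. The mirror curve is then obtained from a plane curve by a surgery.

\section{Preliminaries and the main results}
\subsection{Pencils of connections}
A \emph{pencil of connections} on a complex manifold is a vector bundle $\W$
with a family of flat connections $\nabla=\nabla_\infty+\Phi/z$, where $\Phi$ is
a 1-form with values in $\End\W$. The word ``flat'' applied to a section will
refer to $\nabla_\infty$. The operators $\Phi(\xi)$ commute, and in a flat frame
we have locally $\Phi=dC$ for a matrix-valued function $C$. A \emph{metric} is a
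flat non-degenerate symmetric form for which all $\Phi(\xi)$ are self-adjoint.

A flat section $\rho$ is \emph{primitive} if $\xi\mapsto\Phi(\xi)\rho$
identifies the tangent bundle with $\W$. It then defines a Frobenius structure.
The product is given by $\Phi(\xi\circ\xi')=\Phi(\xi)\Phi(\xi')$, and the
metric is $\langle\Phi(\xi)\rho,\Phi(\xi')\rho\rangle$;
see~\cite[\S4.1]{Fedorov}.

\subsection{Abelian integrals}\label{integrals}
Let $X$ be a smooth complete curve of genus $g$. Let $f$ be a multi-valued
function such that $\omega=df$ is a meromorphic form with polar divisor
$\divisor=\sum(n_i+1)p_i\ne0$, where $n_i\ge0$. A \emph{space of abelian
integrals} $\A$ parameterizes such pairs $(X,f)$ with fixed periods and residues
of $\omega$, together with a Lagrangian subgroup of $a$-cycles in $H_1(X,\Z)$.
If the periods and residues vanish, it is a cover of a Hurwitz space. Its
dimension is $N=2g-2+\deg\divisor$. On a dense open subset the zeros
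$o_1,\ldots,o_N$ of $\omega$ are simple, and there the critical values
$u_j=f(o_j)$ are local coordinates.

Represent a basis of $a$-cycles by disjoint circles $a_1,\ldots,a_g$. A
\emph{form with jumps} is a section $\chi$ of $\Omega_X(\divisor)$ outside these
circles whose analytic continuations across $a_j$ from the two sides differ by
$c_j\omega$, with $c_j\in\C$. Let $\W$ be the bundle of forms with jumps modulo
$\C\omega$. It has rank $N$.

If $n_i\ge1$, choose a function $t$ with a simple pole at $p_i$ such that
$\omega=d(t^{n_i})+r\,dt/t$ with $r\in\C$. Then $\chi$ is, modulo a regular
form, a linear combination of
\[
 \omega,\quad dt/t,\quad dt,\quad\ldots,\quad t^{n_i-2}dt.
\]
The function $t$ is unique up to a root of unity and a factor
$1+O(t^{-n_i})$, and such a factor does not affect the coefficients. We call
\emph{coordinates} of $\chi$ these coefficients, the residues at the points with
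$n_i=0$, the jumps $c_j$, and the $a$-periods taken on one side of each circle.
They determine $\chi$. The only relation between them is the residue theorem,
which has constant coefficients. We define $\nabla_\infty$ by declaring the
forms with constant coordinates to be flat.

It will be useful to allow additional marked points at which $\omega$ is
regular. We call them \emph{idle} and include them in $\divisor$ with $n_i=0$.
The same definitions then give a flat bundle $\W^+$ of rank $2g-2+\deg\divisor$.
Its subbundle $\W$ is cut out by the residues at the idle points.

\begin{lemma}\label{pencil}
Consider a family of abelian integrals with constant periods and residues,
possibly with idle points. Let $\xi$ be a vector field on its base.

{\rm(a)} $\W^+[z]$ is isomorphic to the first direct image of the relative
complex
\begin{equation}\label{complex}
 \Oo[z]\xrightarrow{\;zd+\omega\;}\Omega(\divisor)[z].
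\end{equation}
The Gauss--Manin connection becomes a pencil $\nabla_\infty+\Phi/z$ preserving
$\W$.

{\rm(b)} If the zeros of $\omega$ are simple, evaluation identifies $\W$ with
$\bigoplus_j\Omega_X|_{o_j}$, and $\Phi(\xi)$ acts on the $j$-th summand by
$\xi(u_j)$. For an idle point $p$ we have
$\res_p\circ\,\Phi(\xi)=\xi(f(p))\res_p$.

{\rm(c)} The sum $\langle\chi,\chi'\rangle$ of the residues of
$\chi\chi'/\omega$ at the zeros of $\omega$ is a metric on $\W$.

{\rm(d)} If $\chi$ is flat and $\Phi(\xi)\chi=0$, then the derivative of $\chi$
along $\xi$ at constant $f$ is zero.
\end{lemma}

This is the pencil of~\cite[\S4.6 and \S5]{Fedorov}, with the auxiliary
reference point omitted. On a Hurwitz space its flat sections are the linear
combinations of Dubrovin's primary differentials. The lemma is essentially
known, and the Appendix contains a proof of the version stated here.

\subsection{Toric threefolds}\label{toric}
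Let $\Sigma$ be a simplicial fan in $\R^3$ with a non-zero lattice vector $b$
chosen on each ray, and let $Y$ be the corresponding toric orbifold. The third
coordinate is called the \emph{height}. We assume that the support $|\Sigma|$ is
convex and three-dimensional, that $\Sigma$ admits a strictly convex piecewise
linear function, and that each $b$ has height $0$ or $1$. Vectors of height $0$
are called \emph{horizontal}, and the vectors $b$ of height $1$ are called
\emph{vertices}. The height defines a morphism $Y\to\C$.

The section of $|\Sigma|$ at height $1$ is a convex region $\Delta\subset\R^2$.
It is divided into \emph{triangles}, \emph{half-strips}, and \emph{wedges},
which have three, two, and one vertex respectively. Let $\Gamma$ be the graph
with a node for each triangle and each half-strip, two nodes being joined if
the cells share a bounded edge. A bounded edge $e\subset\partial\Delta$ is
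called \emph{free}, and we denote by $\nu_e$ its primitive inner conormal.

\begin{definition}
The orbifold $Y$ is \emph{admissible} if
\begin{enumerate}
\item the triangles have area $1/2$ and the bounded edges are primitive;
\item there is a half-strip, there is a wedge, and $\Gamma$ is connected;
\item for each free edge $e$ there is a horizontal lattice vector
$v\in|\Sigma|$ with $\nu_e(v)=1$.
\end{enumerate}
The \emph{type} of $Y$ is $(g;n_1,\ldots,n_l)$. Here $g$ is the first Betti
number of $\Gamma$, $l$ is the number of half-strips, and $n_i=|\det(e,b)|$,
where $e$ is the base of the $i$-th half-strip and $b$ is its horizontal vector.
\end{definition}

For example, triangulate the rectangle $[0,\alpha]\times[0,\beta]$ and attach
perpendicular half-strips to its boundary. We get a smooth degeneration of
$\Pro^1\times\Pro^1$ with $g=(\alpha-1)(\beta-1)$, $l=2\alpha+2\beta$, and all
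$n_i=1$.

The equivariant Chen--Ruan cohomology of $Y$ has a $\C$-basis $\phi_k$, where
$k\in\Z^3\cap|\Sigma|$. The product $\phi_k\phi_{k'}$ equals $\phi_{k+k'}$ if
$k$ and $k'$ lie in a common cone, and is zero otherwise. Set $D_b=\phi_b$. The
equivariant parameters are the three components of $\sum_bbD_b$, and the
cohomology is free over them~\cite[\S2.3]{CCIT}. For $\lambda\in\C^2$ let
$H_\lambda$ be the quotient by the relations
\begin{equation}\label{linear}
 \textstyle\sum_b b\,D_b=(\lambda_1,\lambda_2,0).
\end{equation}
Its dimension is the sum of the indices of the maximal cones, and $H_0$ is the
non-equivariant cohomology.

Let $I_\lambda\subset H_\lambda$ be the image of the equivariant cohomology with
compact support. The latter is generated by the compact orbit closures in the
inertia stack. Hence $I_\lambda$ is spanned by the $\phi_k$ with $k$ in the
interior of $|\Sigma|$. By Poincar\'e duality, $I_\lambda$ carries a
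non-degenerate pairing and is an ideal for the big quantum product
$\star_\sigma$, $\sigma\in H_\lambda$; cf.~\cite{Shoemaker}. We set the Novikov
variables equal to $1$. The product converges for small $\lambda$ and for
$\sigma$ near the large radius limit~\cite[Theorem~1.3]{CCIT}. There
$\Phi(\xi)=\xi\,\star_\sigma$ defines a pencil with a metric on the trivial
bundle with fiber $I_\lambda$. We call it the \emph{narrow quantum pencil}.

\subsection{Main results}
\begin{theorem}\label{mirror}
Let $Y$ be admissible of type $(g;n_1,\ldots,n_l)$, and let $\lambda$ be
sufficiently small. Arbitrarily close to the large radius limit there is a point
$\sigma_0\in H_\lambda$ with the following property. There exist a space of
abelian integrals $\A$ and a local isomorphism
\[
 \mu\colon(\sigma_0+I_\lambda,\,\sigma_0)\longrightarrow\A
\]
such that $\mu^*\W$ is isomorphic to the narrow quantum pencil, compatibly with
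the metrics.

The curves have genus $g$. The integrals have poles of orders $n_1,\ldots,n_l$
and an additional logarithmic singularity for each free edge with
$\nu_e(\lambda)\ne0$. Their periods lie in $2\pi i(\Z\lambda_1+\Z\lambda_2)$. In
particular, for $\lambda=0$ we get the Hurwitz space of type
$(g;n_1,\ldots,n_l)$.
\end{theorem}

\begin{theorem}\label{existence}
For all $g\ge0$ and $n_1,\ldots,n_l\ge1$ with $\sum n_i\ge2$ there is an
admissible orbifold of type $(g;n_1,\ldots,n_l)$. If all $n_i=1$, it can be
chosen to be a smooth variety.
\end{theorem}

\begin{theorem}\label{primitive}
A non-zero flat section of $\W$ over a connected open subset of any space of
abelian integrals is primitive on a dense open subset.
\end{theorem}

Let $\rho\in I_0$ be such that $\rho\,\star_\sigma$ is invertible on $I_0$. The
Frobenius structure on $\sigma_0+I_0$ with primitive section $\rho$ has product
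$\star_\sigma$ and metric
$\langle\rho\star_\sigma\xi,\rho\star_\sigma\xi'\rangle$. This is a Legendre
transformation in the sense of~\cite[Appendix~B]{Dubrovin} and~\cite{SS}. The
three theorems together give the following.

\begin{corollary}
On every Hurwitz space of positive dimension there is a choice of $a$-cycles for
which each of Dubrovin's Frobenius structures is, on a non-empty open set, a
Legendre transform of the narrow quantum cohomology of a toric threefold.
\end{corollary}

\begin{remarks}
(1) Theorem~\ref{mirror} is local, but by analytic continuation it determines
the pencil on a whole component of $\A$. It concerns genus zero Gromov--Witten
invariants only. It does not reach abelian integrals with generic periods.

(2) It is asked in~\cite[\S6.2]{Fedorov} whether the normalized differentials of
the second kind $\rho_k$ are primitive somewhere on every leaf. This is proved
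there for generic leaves and for $n>k+2g$. Theorem~\ref{primitive} removes both
restrictions.
\end{remarks}

\subsection{Main construction}
Since the heights are $0$ and $1$, the mirror potential of $Y$ is linear in the
third variable. This variable is a Lagrange multiplier, so the potential
describes a function $f$ on a plane curve. Three things have to be done to
obtain Theorem~\ref{mirror}. First, the poles of $f$ may have wrong orders, so
we cut them out and glue in new ones. Second, we have to match the flat
structures. We do this at the large radius limit, where the curve becomes a
union of lines with dual graph $\Gamma$. Finally, our curves fill in general only
a proper subvariety of $\A$. We pass to the whole of $\A$ by a uniqueness
argument.

\subsection{Organization of the paper}
In \S\ref{construction} we construct the curves and map their cohomology to that
of $Y$. Theorem~\ref{mirror} is proved in \S\ref{identifying} and
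Theorem~\ref{existence} in \S\ref{all}. The proof of Theorem~\ref{primitive} in
\S\ref{sections} relies only on Lemma~\ref{pencil}.

\section{The precise construction}\label{construction}
\subsection{The toric mirror theorem}
Let $\Psi_b$ be the function on $|\Sigma|$ which is linear on cones, equals $1$
at $b$, and vanishes on the other rays. Choose a basis $\psi_1,\ldots,\psi_M$ of
the space of piecewise linear functions such that each $\psi_i$ is strictly
convex and takes integer values at lattice points. For $k\in\Z^3\cap|\Sigma|$
set
\[
 w_k=q^{\psi(k)}x^k,\qquad q=(q_1,\ldots,q_M),\quad x=(x_1,x_2,x_3).
\]
By convexity $A=\bigoplus_k\C[q]w_k$ is a normal semigroup ring. Let $\xi_b$ be
the linear combination of the fields $q_i\partial/\partial q_i$ such that
$\xi_bw_k=\Psi_b(k)w_k$.

The horizontal face of $|\Sigma|$ is two-dimensional, because there is a wedge.
Choose a basis $v_1,v_2$ of $\Z^2$ in the interior of this face. Let $K$ consist
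of $v_1$, $v_2$, and one vector as in condition~(3) for each free edge. Set
\[
 P=\sum_{b\text{ vertex}}w_b,\qquad
 f=\sum_{b\text{ horizontal}}w_b+\sum_{v\in K}y_vw_v
   -\lambda_1\log x_1-\lambda_2\log x_2,
\]
and $F=P+f$. Let $B$ be a small polydisc with coordinates $(q,y)$, let $\mm$ be
the ideal of its origin, and set $\Lambda=\C[z][[q,y]]$. Vector fields on $B$
will be combinations of the $\xi_b$ and the $\partial/\partial y_v$.

Consider the forms in $d\log x_1,d\log x_2,d\log x_3$ with coefficients in the
$\mm$-adic completion of $A[y,z]$. Let $\mathcal G$ be the top cohomology of
this complex with respect to $zd+dF$. We omit the volume form when writing its
elements. The connection on $\mathcal G$ is $z\nabla_\xi=z\xi+\xi(F)$.

\begin{theorem*}[{\cite[Theorems 1.1 and 1.3, and \S4]{CCIT}}]
For small $\lambda$ there exist a holomorphic map $\tau\colon B\to H_\lambda$
with $\tau(0)=0$ and an isomorphism of $\Lambda$-modules
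$\Theta\colon\mathcal G\to H_\lambda\otimes\Lambda$ which transforms
$z\nabla_\xi$ into $z\xi+\xi(\sigma)\,\star_\sigma$, where
\[
 \sigma=\tau+\textstyle\sum_b\log(q^{\psi(b)})D_b.
\]
If $\Psi_b(k)<1$ for all $b$, then $\Theta(w_k)\equiv\phi_k\pmod\mm$.
\end{theorem*}

Here we have substituted $\prod_bq^{(D_b\cdot d)\psi(b)}$ for the Novikov
variable of a curve class $d$. The product $\star_\sigma$ is holomorphic on $B$,
and at the origin it is the Chen--Ruan product.

\subsection{A family of curves}
Grade $A$ by the height and set $\Ss=\operatorname{Proj}A[y]$. It is covered by
the charts $w_b\ne0$, where $b$ is a vertex, so $\Oo(1)$ is invertible. If all
$q_i\ne0$, the fiber of $\Ss$ is the toric surface of $\Delta$. The central
fiber is the union of the toric surfaces of the cells, and $w_k$ vanishes on the
surface of a cell unless $k$ lies in the cone over this cell.

Let $\Cc\subset\Ss$ be given by $P=0$, and let $C_0$ be its central fiber. On the
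surface of a triangle, which is $\Pro^2$, we get a line transversal to the toric
boundary. On the surface of a wedge $P$ has no zeros. On the surface of a
half-strip with base $[b,b']$ we get the affine line $w_{b'}/w_b=-1$. A
coordinate on it is a monomial $s$ having a simple zero along the divisor of the
base.

Near the orbit of an interior bounded edge $[b,b']$ the family $\Ss$ has the
form $\{ss'=q^m\}\times\C^*$, where all exponents $m_i$ are positive. The
coordinate on $\C^*$ is $w_{b'}/w_b$, and the equation $P=0$ can be solved for
it. Near the orbit of a free edge $e$ the same is true with the $s$-line in place
of $\{ss'=q^m\}$, and $s=0$ defines a section $p_e$ of $\Cc$.

Thus near $C_0$ we have a family of nodal curves, and the dual graph of $C_0$ is
$\Gamma$. The relative differential of a local equation of $\Cc$ does not vanish
as a form with logarithmic poles along the toric boundary. The sheaf of relative
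logarithmic forms on $\Cc$ is $\Omega(\sum p_e)$, where $\Omega$ now denotes the
relative dualizing sheaf. Let $\omega$ be the relative differential of $f|_\Cc$.
Its residue at $p_e$ is $-\nu_e(\lambda)$. We call $e$ \emph{idle} if this
residue is zero.

\subsection{Gluing in the poles}
Consider the affine line of the $i$-th half-strip and write $n=n_i$. Fix a large
$R$. After shrinking $B$, the function $s$ is a relative coordinate on $\Cc$ over
the annulus $R\le|s|\le4R$, and there
\[
 f=\varphi+r\log s+\textstyle\sum_jr_j\log q_j.
\]
Here $r$ and $r_j$ are constants, and $\varphi$ is holomorphic and equals
$\pm s^n+\mathrm{const}$ at the origin of $B$. At the origin the equation
\begin{equation}\label{cap}
 t^n+r\log(t/s)=\varphi
\end{equation}
has a solution $t$ which is a coordinate on $|s|\ge R$ with a simple pole at
infinity. By the implicit function theorem it extends to the annulus times $B$,
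after shrinking $B$ again. Take a small neighborhood in $\Cc$ of the part of
$C_0$ left after removing the ends $|s|\ge3R$. To each end glue a disc around
$t=\infty$ by means of $t$.

We get a family $\X\to B$ of complete nodal curves of genus $g$, smooth where all
$q_i\ne0$. Let $p_i$ be the centers of the new discs. The function $f$ extends
to these discs as $t^n+r\log t+\sum r_j\log q_j$. Thus $\omega$ has a pole of
order $n_i+1$ at $p_i$ and, since $R$ is large, no zeros in the discs. Its
periods are those of $-\lambda_1d\log x_1-\lambda_2d\log x_2$. They are constant
and lie in $2\pi i(\Z\lambda_1+\Z\lambda_2)$.

Set $\divisor=\sum(n_i+1)p_i+\sum p_e$. Choose a spanning tree of $\Gamma$. For
each of the $g$ remaining edges, take as $a_j$ a fixed small circle around the
corresponding node on one of its branches. The definitions of
\S\ref{integrals} give flat bundles $\W\subset\W^+$ on the whole of $B$, and the
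isomorphism in Lemma~\ref{pencil}(a) holds for the nodal fibers too
(see \S\ref{proofpencil}). Our vector fields lift locally to logarithmic vector
fields on $\X$ whose values on $df$ are holomorphic. Hence $z\nabla_\xi$, and
with it $\Phi(\xi)$, is holomorphic on $B$. Let $W\subset W^+$ be the spaces of
flat sections.

The surgery is invisible on the formal neighborhood of the central fiber.
Indeed, modulo $\mm^j$ the function $\varphi$ is a Laurent polynomial in $s$.
Solving~\eqref{cap} order by order, we see that modulo $\mm^j$ each of $s$ and
$t$ is a meromorphic function of the other at infinity. Therefore
$\X\setminus\bigcup p_i$ and $\Cc$ are isomorphic modulo $\mm^j$ as algebraic
curves, compatibly with $f$. Moreover, allowing poles of any order at the $p_i$
does not change the hypercohomology of~\eqref{complex}, since $n_i\ge1$ and the
leading coefficient of $\omega$ is invertible. We obtain a horizontal
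isomorphism
\begin{equation}\label{formal}
 W^+\otimes\Lambda\simeq\varprojlim_j\Hyper^1\Bigl(\Cc/\mm^j,\;
 \Oo[z]\xrightarrow{zd+\omega}\Omega(\textstyle\sum p_e)[z]\Bigr).
\end{equation}

\subsection{The Gysin map}
For a lattice point $k\in|\Sigma|$ of height $1$ set
\[
 \eta_k=\frac{w_k}{P}\,d\log x_1\wedge d\log x_2,\qquad
 \chi_k=\res_\Cc\eta_k.
\]
By~\eqref{formal} we may view $\chi_k$ as an element of $W^+\otimes\Lambda$.

\begin{lemma}\label{gysin}
There is a horizontal $\Lambda$-linear map
$\gamma\colon W^+\otimes\Lambda\to\mathcal G$ such that $\gamma(\chi_k)=w_k$.
\end{lemma}
\begin{proof}
We work modulo $\mm^j$ and then pass to the limit. Let $\Ll$ be the total space
of $\Oo_\Ss(-1)$, and let $\Zz\subset\Ll$ be the preimage of $\Cc$. Below all
forms are relative and logarithmic along the toric boundary, and the
differential is $zd+dF$.

The morphism $\Ll\to\operatorname{Spec}A[y]$ is toric, proper, and birational.
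Hence $\Oo_\Ll$ has no higher cohomology and its ring of sections is
$A[y]$~\cite[Theorem~9.2.5]{CLS}. By flatness this remains true modulo $\mm^j$.
The sheaves $\Omega^i_\Ll$ are free, so
$\Hyper^3(\Omega_\Ll^\bullet[z])=\mathcal G/\mm^j\mathcal G$.

Since $\Cc$ is transversal to the toric strata, we have the residue sequence
\[
 0\to\Omega^\bullet_\Ll[z]\to\Omega^\bullet_\Ll(\log\Zz)[z]
 \to\Omega_\Zz^{\bullet-1}[z]\to0.
\]
On $\Zz$ we have $F=f$, so classes can be pulled back from $\Cc$ to $\Zz$. Let
$\gamma$ be this pull-back followed by the connecting homomorphism. Both the
pull-back and the residue sequence are defined for absolute forms as well, so
$\gamma$ commutes with the Gauss--Manin connections.

The pull-back of $\chi_k$ lifts to the global form $\eta_k$. This form has top
degree on the fibers of $\Ss$, so it is killed by $zd+df$. Finally,
$dP\wedge\eta_k$ equals $w_k$ times the volume form, because
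$x_3\,\partial P/\partial x_3=P$.
\end{proof}

\section{Identifying structures}\label{identifying}
\subsection{Flat sections}
Let $J_\lambda\subset H_\lambda$ be the span of the $\phi_k$ with $k$ of positive
height. It contains $I_\lambda$. Set $G=\Theta\circ\gamma$. A priori this is a
power series in $(q,y)$ whose coefficients are polynomials in $z$ with values in
$\operatorname{Hom}(W^+,H_\lambda)$. Since it is horizontal, we have
\begin{equation}\label{horizontal}
 z\,\xi(G)=G\circ\Phi(\xi)-(\xi(\sigma)\,\star_\sigma)\circ G.
\end{equation}

\begin{proposition}\label{constant}
The map $G$ does not depend on $q$, $y$, $z$, and it is an isomorphism
$W^+\to J_\lambda$. It transforms $\Phi(\xi)$ into $\xi(\sigma)\,\star_\sigma$.
\end{proposition}
\begin{proof}
We first compare the dimensions. The quotient $H_\lambda/J_\lambda$ is the
specialized equivariant cohomology of the toric surface defined by the
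horizontal cones. Its dimension is the sum of the indices of the cones over the
wedges. Hence $\dim J_\lambda$ is the number of triangles plus $\sum n_i$. On
the central fiber of $\X$ the sheaf $\Omega(\divisor)$ has degree $1$ on the
component of a triangle and degree $n_i$ on that of the $i$-th half-strip. Thus
$\dim J_\lambda=\deg\Omega(\divisor)=\dim W^+$.

Let $G_0$ and $\Phi_b$ be the values of $G$ and $\Phi(\xi_b)$ at the origin.
By~\eqref{horizontal} we have $G_0\Phi_b=D_bG_0$.

Call a lattice point $k$ of height $1$ \emph{basic} if $\Psi_b(k)<1$ for all
horizontal $b$. Then either all $\Psi_b(k)<1$, or $k=k'+b$, where $b$ is a vertex
and $k'$ is a horizontal vector of the same cone with all $\Psi_{b'}(k')<1$. In
the second case $w_k=z\nabla_{\xi_b}w_{k'}$. In both cases the toric mirror
theorem gives $\Theta(w_k)\equiv\phi_k\pmod\mm$.

On the affine line of the $i$-th half-strip a basic form $\chi_k$ either
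vanishes or equals $\pm s^j\,ds/s$ with $0\le j<n_i$. So at the origin it is a
section of $\Omega(\divisor)$, that is, an element of $W^+$ independent of $z$.
We have $G_0\chi_k=\phi_k$.

Let $W'\subset W^+$ be the span of all monomials in the $\Phi_b$ applied to the
basic forms. Every $\phi_k$ of positive height is a monomial in the $D_b$ times
the class of a basic point, so $G_0(W')=J_\lambda$. Comparing the dimensions, we
get $W'=W^+$. Thus $G_0$ is independent of $z$ and is an isomorphism onto
$J_\lambda$.

Suppose that $G\ne G_0$. Let $G_j$, $j>0$, be the first non-zero homogeneous
component of $G-G_0$ with respect to $(q,y)$. Apply~\eqref{horizontal} to
$\xi=\sum q_i\partial/\partial q_i+\sum y_v\partial/\partial y_v$ and take the
terms of degree $j$. On the left we get $jzG_j$. The right side is a linear
expression in $G_0$ and $G_j$ with coefficients independent of $z$, so it has
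smaller degree in $z$. This contradiction shows that $G=G_0$. The last statement
now follows from~\eqref{horizontal}.
\end{proof}

\subsection{Classes with compact support}
\begin{lemma}\label{narrow}
We have $G(W)=I_\lambda$.
\end{lemma}
\begin{proof}
We identify $W^+$ with $J_\lambda$ and work at the origin of $B$. Let $e=[b,b']$
be an idle edge. Then $(\lambda,0)$ is proportional to $b'-b$. Hence $f(p_e)$ is
the sum of a holomorphic function on $B$ and a multiple of
$\log q^{\psi(b')-\psi(b)}$. By Lemma~\ref{pencil}(b) and continuity,
$\res_{p_e}\circ\,D_{b''}$ is a multiple of $\res_{p_e}$, and it is zero unless
$b''$ is an end of $e$. Also, for basic $k$ the form $\chi_k$ has no pole at
$p_e$ unless $k$ is an end of $e$. It follows that $\res_{p_e}\phi_k=0$ whenever
$k$ has positive height and lies outside the cone over $e$. Thus
$I_\lambda\subset W$.

It remains to prove that $\dim J_\lambda/I_\lambda$ is at most the number of idle
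edges. If $\Delta=\R^2$, then $J_\lambda=I_\lambda$. Otherwise $\partial\Delta$
is a broken line with consecutive vertices $b_0,\ldots,b_m$ and two infinite
rays. These rays have different directions, because there is a wedge.

In $H_\lambda/I_\lambda$ only the $\phi_k$ with $k$ on the boundary of
$|\Sigma|$ survive, and $\sum D_{b_i}=0$ by~\eqref{linear}. For a non-zero
horizontal $k$ at most one of the products $\phi_kD_{b_i}$ can survive, so all of
them vanish. Therefore $J_\lambda/I_\lambda$ is spanned by the non-constant
monomials in the $D_{b_i}$. For $1\le j\le m$ set
\[
 E_j=D_{b_0}+\dots+D_{b_{j-1}}=-(D_{b_j}+\dots+D_{b_m}).
\]
These elements have the same span as the $D_{b_i}$. The two expressions show
that $D_bE_j=0$ unless $b$ is $b_{j-1}$ or $b_j$. Multiplying~\eqref{linear} by
$E_j$, we get
\[
 b_{j-1}\,D_{b_{j-1}}E_j+b_j\,D_{b_j}E_j=(\lambda,0)\,E_j.
\]
The vectors $b_{j-1}$ and $b_j$ are linearly independent. Hence every $D_bE_j$ is
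a multiple of $E_j$, and $E_j=0$ unless the edge $[b_{j-1},b_j]$ is idle. So
$J_\lambda/I_\lambda$ is spanned by the $E_j$ of the idle edges.
\end{proof}

\subsection{A general point}
\begin{lemma}\label{general}
Fix $q$ with all $q_i\ne0$. For almost all $y$ the following holds at $(q,y)$.

{\rm(a)} The zeros of $\omega$ are simple, and some $\Phi(\xi)$ has simple
spectrum on $W$.

{\rm(b)} The map $I_\lambda\to\End I_\lambda$ given by $\star_\sigma$ is
injective.
\end{lemma}
\begin{proof}
If $\nu_e(v)=1$, then $w_v$ has a simple zero at $p_e$. So by condition~(3), for
almost all $y$ the form $\omega$ does not vanish at the idle points. Then all its
zeros $o_j$ lie on the curve $P=0$ in the torus $(\C^*)^2$; here we set $x_3=1$.

The functions $w_{v_1},w_{v_2}$ are coordinates on this torus, and $f$ contains
the term $y_{v_1}w_{v_1}+y_{v_2}w_{v_2}$. By Sard's theorem, for almost all $y$
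the zeros of $\omega$ are simple, and no critical point of $f$ on the torus lies
on the curve. By Lemma~\ref{pencil}(b) the eigenvalues of
$\Phi(\partial/\partial y_v)$ are the numbers $w_v(o_j)$. Since
$w_{v_1},w_{v_2}$ separate points, we get~(a).

At $o_j$ we have $df=-\kappa_j\,dP$ with $\kappa_j\ne0$. For a vertex $b$ we have
$\xi_bf=0$ and $\xi_bP=w_b$, whence $\xi_b(u_j)=\kappa_jw_b(o_j)\ne0$. Thus both
$\Phi(\xi_b)$ and $\Phi(\partial/\partial y_{v_1})$ are invertible on $W$. By
Proposition~\ref{constant} and Lemma~\ref{narrow}, the class
\[
 \alpha=\xi_b(\sigma)\star_\sigma\frac{\partial\sigma}{\partial y_{v_1}}
\]
acts invertibly on $I_\lambda$. To prove~(b) it suffices to show that
$\alpha\in I_\lambda$, and this can be checked on Taylor series at the origin.

Modulo $z$ we have $\Theta(w_bw_{v_1})=\alpha\star_\sigma\Theta(1)$. The element
$w_bw_{v_1}$ is a multiple of $w_k$ with $k=b+v_1$. Since $\nu_e(v_1)>0$ for all
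free edges, $\chi_k$ has no poles at the points $p_e$. So it lies in
$W\otimes\Lambda$, and $\Theta(w_k)=G\chi_k$ lies in $I_\lambda\otimes\Lambda$.
Finally, $\Theta(1)\equiv1\pmod\mm$ is invertible and $I_\lambda$ is an ideal.
Hence $\alpha\in I_\lambda$.
\end{proof}

\subsection{Proof of Theorem~\ref{mirror}}
We need the following elementary form of the uniqueness of unfoldings
(compare~\cite{HM,HLYZZ}). It is proved in the Appendix.

\begin{lemma}\label{unique}
Let $\dim V=N$. Consider two germs of $N$-dimensional submanifolds of $\End V$
such that each of their tangent spaces consists of commuting operators. Suppose
that they share a germ of a smooth curve whose tangent vector has simple
spectrum. Then they coincide.
\end{lemma}

Choose a point of $B$ as in Lemma~\ref{general} and a branch of $\sigma$ near
it. Let $\sigma_0$ be the value of $\sigma$ at this point. Since $B$ may be
shrunk, $\sigma_0$ can be taken as close to the large radius limit as we wish.
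Near the chosen point the family $\X$, with its idle points forgotten, defines a
map $\iota$ to a space of abelian integrals $\A$ of the kind described in the
theorem.

Use $G$ to identify the flat sections of $\W$ over $\A$ with $I_\lambda$. Write
$\Phi=dC$ on $\A$. Similarly, write the form $\xi\mapsto\xi\,\star_\sigma$ as
$dC'$, where $C'$ is an $\End I_\lambda$-valued function on a neighborhood of
$\sigma_0$ in $H_\lambda$. By Proposition~\ref{constant} we can choose the
constants of integration so that $C\circ\iota=C'\circ\sigma$.

By Lemma~\ref{pencil}(b), $C$ is an embedding near our point. The image of $dC'$
lies in the centralizer of an operator with simple spectrum, so the rank of
$dC'$ is at most $N$. By Lemma~\ref{general}(b) it equals $N$ already on
$I_\lambda$. Thus the image of $C'$ is an $N$-dimensional germ, and $C'$ maps the
germ of $\sigma_0+I_\lambda$ isomorphically onto it.

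The images of $C$ and $C'$ share the image of a curve in $B$ tangent to the
vector $\xi$ of Lemma~\ref{general}(a). By Lemma~\ref{unique} they coincide. Now
$\mu=C^{-1}\circ C'$ is a local isomorphism from $\sigma_0+I_\lambda$ to $\A$,
and $\mu^*\Phi=dC'$. Hence the pencils are isomorphic.

The two metrics differ by a flat endomorphism $L$ commuting with $\Phi$. It is
diagonal in the decomposition of Lemma~\ref{pencil}(b), and its eigenvalues are
constant. If $L$ were not scalar, a flat eigenvector of $L$ would vanish
identically at one of the zeros of $\omega$. It would then be nowhere primitive,
contrary to Theorem~\ref{primitive}. So $L$ is scalar, and a multiple of $G$
preserves the metrics.\qed

\section{Realizing all Hurwitz spaces}\label{all}
In this section we prove Theorem~\ref{existence}. We start with the cone over a
lattice polygon with a regular unimodular triangulation, and use two operations.
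One is a star subdivision. The other is \emph{adding} a horizontal vector
$b\notin|\Sigma|$: we join $b$ to all edges and rays of $\partial\Delta$ whose
inner conormals are negative on $b$. Both operations preserve the convexity of
the support and the existence of a strictly convex function. For the second one,
give the function a large value at $b$.

We shall maintain the following additional property.
\begin{itemize}
\item[$(*)$] There is a free edge $[m_1,m_0]$ such that a ray of
$\partial\Delta$ starts at $m_0$, and the angle of $\Delta$ at $m_1$ is less than
$\pi$.
\end{itemize}

\subsection{Two simple poles}\label{two}
Take the polygon with vertices $(1,0)$, $(g+1,1)$, $(0,2)$, $(0,1)$. It has $g$
interior lattice points. Adding the vector $(1,0)$ creates two half-strips with
$n_i=1$. Adding $(0,1)$ then creates a wedge. The free edges have conormals
$(1,0)$ and $(1,1)$, so condition~(3) holds with $v=(1,0)$. We get type
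$(g;1,1)$, and $(*)$ holds with $m_0=(1,0)$, $m_1=(0,1)$.

\subsection{One pole of order $n\ge2$}\label{one}
Let $p$ be a prime divisor of $n$. Let $a\ge2$ be the smallest integer prime to
$p$ such that
\[
 \delta=\tfrac12(p-1)(a-1)-g\ge0.
\]
Set $\alpha=\max(a,p)$ and $\beta=\min(a,p)$. We claim that there are integers
$0\le c\le c'$ with
\[
 2c+c'=\delta,\qquad c+2c'<\alpha,
\]
such that $c=0$ if $\beta=2$. Indeed, if $\beta=2$, then $2\delta\le\alpha-1$,
and we take $c'=\delta$. Let $\beta\ge3$. If $p\nmid a-1$, the minimality of $a$
gives $\delta<(p-1)/2$. If $p\mid a-1$, comparison with $a-2$ gives
$\delta\le p-2\le a-3$. In both cases $\delta\le\alpha-3$. We take
$c=\lfloor\delta/3\rfloor$, so that $c+2c'\le\delta+2<\alpha$.

Consider the polygon bounded by the primitive segment from $(0,\beta)$ to
$(\alpha,0)$ and by the convex broken line through
\[
 (0,\beta),\quad(0,3),\quad(c,2),\quad(c+c',1),\quad(\alpha,0),
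\]
where $(0,3)$ is omitted if $\beta=2$. The triangle with vertices $(0,0)$,
$(\alpha,0)$, $(0,\beta)$ has $g+\delta$ interior lattice points. Exactly $2c+c'$
of them lie on or below the broken line. So our polygon has $g$ interior lattice
points.

One of the two standard basis vectors has determinant $\pm p$ with the segment.
Adding $n/p$ times this vector creates a single half-strip, with $n_1=n$. Adding
the other basis vector then creates a wedge. The free edges have conormals of the
form $(1,j)$, so condition~(3) holds with $v=(1,0)$. We get type $(g;n)$, and
$(*)$ holds with $m_0=(\alpha,0)$, $m_1=(c+c',1)$.

\subsection{Adding a pole}
Suppose that $Y$ is admissible and satisfies $(*)$, and let $n\ge1$. Choose
lattice coordinates in which $m_1=(0,0)$, $m_0=(1,0)$, and $\Delta$ lies in the
upper half-plane. Since there is a wedge, $\partial\Delta$ turns by less than
$\pi$ in total. Together with $(*)$, this shows that the inner conormals of all
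its edges and rays beyond $m_1$ have positive first coordinate.

Let $v=(a,-1)$ with $a$ large. The only conormals negative on $v$ are those of
$[m_1,m_0]$ and of the ray at $m_0$. Adding $nv$ therefore creates a half-strip
with base $[m_1,m_0]$ and a wedge at $m_0$. Now make the star subdivision at the
point $m'=(a,-1)$ of $\Delta$. The half-strip splits into the triangle
$m_1m_0m'$ of area $1/2$ and a half-strip with base $[m_0,m']$. For the latter
$|\det(m'-m_0,nv)|=n$.

The graph $\Gamma$ has acquired a tail, so it is still connected and $g$ is
unchanged. The new free edge $[m_1,m']$ has conormal $(1,a)$. The vector $(1,0)$
now lies in the horizontal face, so condition~(3) holds. Property $(*)$ holds
with $m'$ in place of $m_0$. We have appended $n$ to the type.

Starting from \S\ref{one} if some $n_i\ge2$, and from \S\ref{two} otherwise, we
obtain all types. If all $n_i=1$, only the cones over the wedges can fail to be
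unimodular. Star subdivisions at horizontal vectors make them unimodular without
affecting the other cells.\qed

\section{Primitive sections}\label{sections}
We now prove Theorem~\ref{primitive}. Let $\chi$ be a non-zero flat section.
Where the zeros of $\omega$ are simple, Lemma~\ref{pencil}(b) shows that $\chi$
is primitive if and only if all $\chi(o_j)\ne0$. Suppose that the theorem fails.
Then there is an open set on which $\chi(o_1)$ vanishes identically and each
$\chi(o_j)$ vanishes either identically or nowhere.

Suppose that $\chi(o_j)$ vanishes identically. Then
$\Phi(\partial/\partial u_j)\chi=0$. Near $o_j$ write
$\chi/\omega=\sum c_m\zeta^m$, where $\zeta=\sqrt{f-u_j}$.
Lemma~\ref{pencil}(d) gives
\[
 \sum_m\Bigl(\frac{\partial c_m}{\partial u_j}\,\zeta^m
 -\frac m2\,c_m\zeta^{m-2}\Bigr)=0.
\]
There can thus be no smallest odd $m$ with $c_m\not\equiv0$. So $\chi/\omega$ is
a regular even function of $\zeta$.

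The jumps of $\chi/\omega$ are constant. Hence
\[
 \theta=\frac{d(\chi/\omega)}{\omega}
\]
is a meromorphic function on $X$. It is regular outside the zeros of $\omega$. If
$\chi(o_j)=0$, it is regular at $o_j$ and even in $\zeta$. Otherwise it has a
pole of order exactly $3$ at $o_j$. The second case occurs, since $\chi\ne0$.

The $u_j$ are local coordinates, so we can choose a point at which no difference
$u_i-u_j$ with $i\ne j$ lies in the $\mathbb Q$-span of the periods of $\omega$.
Let $\pi\colon X\to X'$ correspond to the subfield generated by $\theta$ and
$d\theta/\omega$. Then $\omega=\pi^*\omega'$ for a meromorphic form $\omega'$.
Both generators are even near $o_1$, so $\deg\pi\ge2$.

Consider a fiber of $\pi$ containing a pole of $\theta$. Each point of this fiber
is a triple pole of $\theta$, so its ramification index divides $3$. It is also a
simple zero of $\pi^*\omega'$, so the index divides $2$. Hence the fiber is
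unramified and contains two distinct zeros $o_i$, $o_j$. Then $u_i-u_j$ is a
period of $\omega'$. A multiple of any loop on $X'$ lifts to a loop on $X$, so
the periods of $\omega'$ lie in the $\mathbb Q$-span of those of $\omega$. This
contradicts our choice of the point.\qed

\section{Appendix: Proofs of two lemmas}
\subsection{Proof of Lemma~\ref{pencil}}\label{proofpencil}
Since $(zd+\omega)c_j=c_j\omega$, a form with jumps together with the constants
$c_j$ is a \v{C}ech cocycle of~\eqref{complex}. On each fiber
$H^1(\Omega(\divisor))=0$, so we have an exact sequence
\[
 0\to\bigl(H^0(\Omega(\divisor))/\C\omega\bigr)[z]\to\Hyper^1\to H^1(\Oo)[z]\to0,
\]
and the same holds in families. The classes in $H^1(\Oo)$ of the constant jumps
along the $a_j$ are Serre dual to the $a$-periods, so they form a basis. This
proves the first statement of~(a). The argument applies without change to the
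nodal curves of \S\ref{construction}, because a section of the dualizing sheaf
of such a curve is again determined by its $a$-periods.

Let $\chi$ have constant coordinates. Let $\dot\chi$ be its Lie derivative along
the meromorphic lift of $\xi$ which kills $f$. The form $\dot\chi$ has no jumps,
and its $a$-periods vanish. It is regular at each pole of $\omega$. To see this,
choose $t$ so that $f=t^{n_i}+r\log t$ (or $f=r\log t$ if $n_i=0$) and note that
the polar part of $\chi$ is constant in this coordinate.

Near any other point choose a holomorphic lift $\tilde\xi$, tangent to the marked
section if the point is idle. The two lifts differ by the vertical field
$\tilde\xi(f)/\omega$. Hence $\dot\chi+d(\tilde\xi(f)\chi/\omega)$ is regular. In
particular $\dot\chi$ has no residues. It follows that $\dot\chi=dh$, where $h$ is
a meromorphic function with constant jumps along the $a_j$. The function $h$ is
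regular at the poles of $\omega$, and elsewhere
\begin{equation}\label{higgs}
 -h\omega\equiv\tilde\xi(f)\,\chi\pmod{\Oo\cdot\omega}.
\end{equation}
Thus $-h\omega$ is a form with jumps.

Using the meromorphic lift, we find that $z\nabla_\xi\chi$ is represented by
$z\,dh$, and hence by $-h\omega$, up to the coboundary of a cochain with poles at
the zeros of $\omega$ and at the idle points. At these points $zd+\omega$
increases the order of a pole, so this cochain is in fact regular. Therefore
$z\nabla_\xi\chi=-h\omega$ does not depend on $z$, and $\Phi(\xi)\chi=-h\omega$.
By~\eqref{higgs} this operator preserves $\W$, which completes~(a). If
$\Phi(\xi)\chi=0$, then $h$ is constant, which gives~(d).

At $z=0$ the complex~\eqref{complex} is quasi-isomorphic to its cokernel. Together
with~\eqref{higgs} this gives~(b). It also shows that the form in~(c) is
non-degenerate and that the $\Phi(\xi)$ are self-adjoint.

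Finally, for flat $\chi$ and $\chi'$ the derivative of
$\langle\chi,\chi'\rangle$ along $\xi$ is the sum of the residues of
$(\chi'/\omega)\dot\chi+(\chi/\omega)\dot\chi'$ at the zeros of $\omega$. This
form has no other poles. Its jumps are constant combinations of $\dot\chi$ and
$\dot\chi'$, whose $a$-periods vanish. So the sum is zero by the residue
theorem.\qed

\subsection{Proof of Lemma~\ref{unique}}
Choose a basis of $V$ in which the tangent vector of the curve is diagonal. Both
germs are then tangent to the space $\mathfrak t$ of diagonal matrices, so they
are graphs over $\mathfrak t$. Choose local coordinates $s_1,\ldots,s_N$ on
$\mathfrak t$ in which the projection of the curve is the $s_1$-axis. Let $C(s)$
be the resulting parameterization of either germ.

The operator $\partial C/\partial s_j$ commutes with $\partial C/\partial s_1$,
and its diagonal part is prescribed. Near the base point the centralizer of
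$\partial C/\partial s_1$ projects isomorphically onto $\mathfrak t$. Hence
\[
 \frac{\partial C}{\partial s_j}=R_j\Bigl(s,\frac{\partial C}{\partial s_1}\Bigr),
 \qquad j\ge2,
\]
where the holomorphic functions $R_j$ are the same for both germs. By induction
on the degree in $s_2,\ldots,s_N$, these equations determine the Taylor series of
$C$ from its restriction to the $s_1$-axis.\qed

\end{document}
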